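\documentclass[twocolumn,prd,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\msun}{{\rm M}_\odot}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\cag}{{}^{12}{\rm C}(\alpha,\gamma){}^{16}{\rm O}}

\begin{document}

\title{An Exact Scaling Law for the Black Hole Mass Gap in Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the black hole mass gap on the strength of gravity has so
far been found by simulation, and has given a $7\%$ bound on $\Delta G/G$ that
omits the dominant nuclear uncertainty. We show that this dependence follows
from an exact symmetry. A star with $G=\lambda\GN$ evolves, through every
pulsation, as a rescaled copy of a standard star that is $\lambda^{3/2}$ times
heavier and whose reaction rates and opacity are all multiplied by
$\lambda^{-1/2}$. The effects of the last factor largely cancel, so changing
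$G$ dilates black hole masses by $\lambda^{-3/2}$. This reproduces the
published simulations to $4\%$. With a recent measurement of the lower edge it
tightens the earlier bound to $4\%$, at the same stellar calibration. We then
derive two tests that need no predicted mass, assuming that the dilation
extends to the rest of the spectrum. First, a drift of $G$ with redshift is
exactly degenerate with the distance--redshift relation fitted by spectral
sirens. For a one-parameter drift, GWTC-5.0 gives $\Delta G/G=-0.007\pm0.038$
($68\%$) between the progenitors of mergers at $z=0.5$ and those of local
mergers. Second, the width of the $10\,\msun$ peak in GWTC-6.0 limits the mean
$|\Delta G/G|$ of its members to $6.9\%$ ($90\%$) if at least half of them
formed in screened galaxies.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

Gravitational wave catalogs now hold hundreds of binary black hole mergers,
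enough to resolve structure in the black hole mass spectrum
\cite{gwtc5pop,gwtc6pop}. This structure offers a test of gravity that the
waveforms do not. In many theories with a light scalar field, no-hair theorems
force black holes to behave as in general relativity (GR) \cite{Hui}. The stars
that formed them can still feel a fifth force, and the black hole masses keep
a record of it.

The best understood feature predicted in the spectrum is the black hole mass
gap (BHMG), the interval left empty by pair-instability supernovae
\cite{Barkat,Woosley}. Straight, Sakstein and Baxter \cite{SSB}, hereafter SSB,
proposed it as a probe of modified gravity (see also \cite{BSM}). They let the
progenitors evolve with
\begin{equation}
G=\lambda\GN,\qquad \lambda=1+\Delta G/\GN ,
\label{eq:lambda}
\end{equation}
where $\GN$ is the solar system value, while the black holes obey GR. They
simulated helium stars for $0.65\le\lambda\le1.5$ and fitted a cubic polynomial
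to the lower edge of the gap. Ten mergers then gave
$\Delta G/\GN=0.1^{+0.04}_{-0.1}$ at $68\%$ confidence.

That analysis has three limitations. The fit holds for one choice of stellar
physics. The bound relies on the predicted GR edge, which was then $47\,\msun$
and has since moved to about $59\,\msun$ \cite{Mehta}. Finally, all hosts must
share one value of $G$. Theories in which $G$ depends on environment or epoch,
which are the main targets, were left for future work.

In this work we derive the dependence on $G$ analytically. For each edge of the
gap, and for every $\lambda>0$, we prove that
\begin{equation}
M_{\rm g}(\lambda)=\lambda^{-3/2}\,{\cal M}_{\rm g}\big(\lambda^{-1/2}\big).
\label{eq:main}
\end{equation}
Here ${\cal M}_{\rm g}(\mu)$ is the same edge in standard gravity, with all
reaction rates, neutrino losses and opacities multiplied by $\mu$. The equation
of state and the reaction network are arbitrary. We then show that
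${\cal M}_{\rm g}$ depends only weakly on $\mu$, so that a change of $G$ is
nearly a pure dilation of masses. A dilation can be detected by comparing black
holes with each other. We use this to bound the variation of $G$ with redshift
and between hosts without predicting any mass.

Several ingredients are known. The scale $G^{-3/2}$ is that of the
Chandrasekhar mass \cite{Chandra}, and homology estimates of stellar properties
as functions of $G$ have a long history \cite{Teller,Adams,Davis}. Thorsett
\cite{Thorsett} used this scale to bound $\dot G$ with pulsar masses, and
Refs.~\cite{Vijay,Zhu} used neutron star masses in gravitational wave events.
The idea of trading $G$ for a scattering rate appears in cosmology
\cite{Zahn,CGK}. It is also known that an evolving mass spectrum biases
spectral siren cosmology \cite{Mukherjee,EH}. To our knowledge, the exact law
for the gap, the reduction of its residual to measured sensitivities, and the
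two resulting bounds on $G$ are new. We perform no simulations and no new fits.
All of our constraints are conversions of published intervals.

Section~\ref{s.BHMG} reviews the gap and its uncertainties, and
section~\ref{s.model} states the stellar model. We derive
Eq.~\eqref{eq:main} in section~\ref{s.results} and obtain the constraints in
section~\ref{s.data}. Section~\ref{s.concs} discusses their scope and
concludes.

\section{Physics of the Black Hole Mass Gap}
\label{s.BHMG}

After helium burning, the core of a very massive star becomes hot enough to
create electron-positron pairs. Its adiabatic index falls below $4/3$, it
contracts, and oxygen ignites explosively. Weak explosions eject mass in
pulses, and the heaviest black hole left after them marks the lower edge of the
gap. Stronger explosions destroy the star. In the heaviest cores,
photodisintegration turns the explosion into a collapse, which sets the upper
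edge.

We will need the sensitivities $s_j=\partial\ln M_{\rm g}/\partial\ln R_j$ of
the edges to individual rates $R_j$. Published GR simulations give the
following estimates.
\begin{itemize}
\item \textbf{Helium burning:} The $\cag$ $S$-factor is $140\pm21$~keV\,b
\cite{deBoer}. Over $\pm3\sigma$ in this rate the edges are
$59^{+34}_{-13}\,\msun$ and $139^{+30}_{-14}\,\msun$ \cite{Mehta}, with faster
rates giving lower masses. The mean slopes are $s_{{\rm C}\alpha}\simeq-0.7$
for the lower edge and $-0.3$ for the upper edge.
\item \textbf{Carbon and oxygen fusion:} Changing either rate by a factor of
ten moves the edges by at most about $15\%$ \cite{Farmer20}, so
$|s_j|\lesssim0.065$. For the upper edge, a factor of $100$ in the oxygen rate
gives $15\,\msun$, or $s_j\simeq0.023$, and the carbon rate gives less than
$1\,\msun$ \cite{SC26}.
\item \textbf{Neutrino losses:} Variations of at least $\pm10\%$ move the lower
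edge by about $1\,\msun$ \cite{Farmer19}, so $|s_\nu|\lesssim0.11$. Variations
of $\pm30\%$ move the upper edge by less than $1\,\msun$ \cite{SC26}, so
$|s_\nu|\lesssim0.012$.
\end{itemize}

\section{Stellar Modeling}
\label{s.model}

We work with the equations solved in simulations of the gap \cite{KWW,Paxton}.
With the enclosed mass $m$ and the time $t$ as coordinates, they are
\begin{align}
\partial_m r&=\frac{1}{4\pi r^2\rho},\label{eq:s1}\\
\partial_t^2 r&=-4\pi r^2\partial_mP-\frac{Gm}{r^2},\label{eq:s2}\\
\partial_te+P\,\partial_t\rho^{-1}&=\epsilon-\partial_mL,\label{eq:s3}\\
L&=-(4\pi r^2)^2\frac{4a_{\rm r}cT^3}{3\kappa}\,\partial_mT+L_{\rm c},
\label{eq:s4}\\
\partial_tX_i&={\cal R}_i+\partial_m\big[(4\pi r^2\rho)^2D\,\partial_mX_i\big].
\label{eq:s5}
\end{align}
The pressure $P$, specific energy $e$, opacity $\kappa$, net heating rate
$\epsilon=\epsilon_{\rm nuc}-\epsilon_\nu$ and reaction terms ${\cal R}_i$ are
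arbitrary functions of the density $\rho$, temperature $T$ and mass fractions
$X_i$. Pair creation and photodisintegration are thus included. The convective
luminosity $L_{\rm c}$ and the diffusion coefficient $D$ come from mixing
length theory, with semiconvection and overshooting. Shocks obey the
Rankine--Hugoniot conditions. The surface is a photosphere at fixed optical
depth.

We take winds to be negligible, as they are at the metallicity $Z=10^{-5}$ used
by SSB for the lower edge. Appendix~\ref{app} shows how to include them. A star
starts as a homogeneous helium star in equilibrium. At core collapse, the black
hole mass is the mass of the material moving slower than
$v_{\rm esc}=\sqrt{2Gm/r}$, as in SSB.

Let ${\cal S}(G,\mu)$ be the set of black hole masses produced by all such
stars when $(\epsilon,{\cal R}_i,\kappa)$ are replaced by
$(\mu\epsilon,\mu{\cal R}_i,\mu\kappa)$. The edges of the gap in
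${\cal S}(\lambda\GN,1)$ are $M_{\rm g}(\lambda)$, and those in
${\cal S}(\GN,\mu)$ are ${\cal M}_{\rm g}(\mu)$.

\section{Effects of Modified Gravity on the Black Hole Mass Gap}
\label{s.results}

\subsection{The Exact Scaling Law}

Take any solution with $G=\lambda\GN$. Set $\mu=\lambda^{-1/2}$ and define
primed variables by
\begin{equation}
\begin{gathered}
m=\mu^3m',\qquad r=\mu r',\qquad t=\mu t',\\
L=\mu^2L',\qquad L_{\rm c}=\mu^2L_{\rm c}',\qquad D=\mu D',
\end{gathered}
\label{eq:map}
\end{equation}
with $\rho$, $T$ and $X_i$ unchanged. Then $P$, $e$ and the velocity
$\partial_tr$ are also unchanged. We substitute into each equation in turn.
\begin{itemize}
\item Both sides of Eq.~\eqref{eq:s1} gain a factor $\mu^{-2}$.
\item In Eq.~\eqref{eq:s2} the inertial and pressure terms gain $\mu^{-1}$. The
last term becomes $\lambda\mu\,\GN m'/r'^2=\mu^{-1}\GN m'/r'^2$. The primed
equation therefore has $G=\GN$.
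\item In Eq.~\eqref{eq:s3} every term except $\epsilon$ gains $\mu^{-1}$, so
$\epsilon'=\mu\epsilon$.
\item In Eq.~\eqref{eq:s4} the luminosities gain $\mu^2$ and $r^4\partial_mT$
gains $\mu$, so $\kappa'=\mu\kappa$.
\item In Eq.~\eqref{eq:s5} the left side gains $\mu^{-1}$ and the diffusion
term gains $\mu^{-6}\mu^4\mu=\mu^{-1}$, so ${\cal R}_i'=\mu{\cal R}_i$.
\end{itemize}
The jump conditions involve only $\rho$, $P$, $e$, velocities and the flux
$L/4\pi r^2$, all of which are invariant. So are the effective temperature and
the optical depth $\int\kappa\rho\,\dd r$. Appendix~\ref{app} verifies that
mixing length theory gives the scalings of $L_{\rm c}$ and $D$ used in
Eq.~\eqref{eq:map}. A homogeneous equilibrium star maps to another one.
Finally,
\begin{equation}
v_{\rm esc}^2=\frac{2\lambda\GN\mu^3m'}{\mu r'}=\frac{2\GN m'}{r'} .
\label{eq:vesc}
\end{equation}

The primed star is thus a solution in standard gravity with rates and opacity
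multiplied by $\mu$. It has the same number of pulses, ejects the same fraction
of its mass in each, and meets the same fate. The map is invertible, so
\begin{equation}
{\cal S}(\lambda\GN,1)=\lambda^{-3/2}\,{\cal S}\big(\GN,\lambda^{-1/2}\big).
\label{eq:sets}
\end{equation}
Taking the endpoints of the gap on both sides proves Eq.~\eqref{eq:main}.

SSB identified three competing effects of raising $G$, which their simulations
could not fully separate. Equation~\eqref{eq:sets} separates them. The hotter
core and the larger escape velocity are together absorbed exactly by the factor
$\lambda^{-3/2}$. The change in burning times is all that remains, and it is
carried by $\mu$.

\subsection{Size of the Residual}
\label{s.residual}

Differentiating Eq.~\eqref{eq:main} gives the exact exponent
\begin{equation}
p\equiv-\frac{\dd\ln M_{\rm g}}{\dd\ln\lambda}
=\frac32+\frac12\frac{\dd\ln{\cal M}_{\rm g}}{\dd\ln\mu}.
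\label{eq:p}
\end{equation}
The last term involves the opacity, which is not varied in the studies quoted
above. A second symmetry removes it.

In a hydrostatic phase we may drop the left side of Eq.~\eqref{eq:s2} and treat
convective zones as adiabatic and fully mixed. The substitution $t'=\mu t''$,
$L'=L''/\mu$ then preserves the equations. It restores the opacity to $\kappa$
and multiplies the rates by a further factor of $\mu$. In such a phase,
changing $G$ is equivalent to the dilation together with a factor
$\mu^2=1/\lambda$ in all rates. As a check, this gives
$L(\lambda,M)=\lambda^{-1/2}L''(\lambda^{3/2}M)$, which returns the known
relations $L\propto GM$ and $L\propto G^4M^3$ for radiation and gas pressure
support \cite{Davis}.

In the late phases, including the explosion, photon diffusion in the core is
negligible and the opacity drops out. The two regimes overlap during
neutrino-cooled hydrostatic evolution. There a common factor in all rates only
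changes the unit of time and has no effect on the outcome. In the limit where
these regimes cover the evolution,
\begin{equation}
p=\tfrac32+s_{\rm He}+\tfrac12s_{\rm late},
\label{eq:split}
\end{equation}
where $s_{\rm He}$ and $s_{\rm late}$ are the responses to a common rescaling
of the rates in helium burning and in the late phases.

The rest of this subsection is an estimate. Multiply both helium-burning rates
by $f$. At fixed mass and composition, $\rho\propto T^3$ and the luminosity is
nearly fixed. The triple-$\alpha$ heating
$f\rho^2T^{\nu_3}\propto fT^{\nu_3+6}$ must then stay constant, so
$\delta\ln T=-\delta\ln f/(\nu_3+6)$. The final C/O ratio is controlled by the
ratio of the $\cag$ and triple-$\alpha$ rates,
$B\propto T^{\nu_{\rm C}-\nu_3}/\rho$, from which $f$ cancels. Hence
\begin{equation}
s_{\rm He}\simeq s_{{\rm C}\alpha}\frac{\dd\ln B}{\dd\ln f}
=s_{{\rm C}\alpha}\,\frac{\nu_3+3-\nu_{\rm C}}{\nu_3+6}.
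\end{equation}
The standard exponents are $\nu_3=4.40/T_9-3$ and, for a constant $S$-factor,
$\nu_{\rm C}=10.7\,T_9^{-1/3}-2/3$, where $T_9=T/10^9\,$K \cite{KWW}. The
fraction falls from $0.18$ to $-0.04$ as $T_9$ rises from $0.2$ to $0.3$. This
gives $|s_{\rm He}|\lesssim0.13$ for the lower edge and $0.06$ for the upper
edge.

Adding the magnitudes of the late-phase sensitivities in section~\ref{s.BHMG}
gives $|s_{\rm late}|\lesssim0.24$ and $0.04$. Therefore
\begin{equation}
|p-\tfrac32|\lesssim0.25\ \ \text{(lower)},\qquad
|p-\tfrac32|\lesssim0.08\ \ \text{(upper)}.
\end{equation}
We use $p=3/2$ below. An error in $p$ cannot mimic a signal, since it
multiplies $\ln\lambda$. It only rescales the limits on $\ln\lambda$ by $3/2p$.

\subsection{Comparison with Simulations}

In discussing GW190521, SSB quote the values of $\Delta G$ at which each edge
reaches $71$, $85$ and $106\,\msun$. Table~\ref{t.check} lists them with the GR
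lower edge. The lower edge changes by more than a factor of two, yet
$\lambda^{3/2}M_{\rm g}$ is constant to $4\%$. For the upper edge it is
constant to $2\%$. Both deviations are within the rounding of the quoted
couplings.

\begin{table}[t]
\caption{Edges reported by SSB, in $\msun$, and the combination that is
constant for $p=3/2$. The couplings are quoted in steps of $0.05$. The first
point lies just outside the simulated range.}
\label{t.check}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&\multicolumn{4}{c}{Lower edge}&\multicolumn{3}{c}{Upper edge}\\
$\lambda$&0.60&0.70&0.75&1&1.10&1.30&1.45\\
\hline
$M_{\rm g}$&106&85&71&47&106&85&71\\
$\lambda^{3/2}M_{\rm g}$&49.3&49.8&46.1&47.0&122&126&124\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Data Analysis and Constraints from Current Data}
\label{s.data}

\subsection{LIGO/Virgo/KAGRA Data}

We use three kinds of published measurement. The first is the lower edge of the
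gap, found to be $44^{+5}_{-4}\,\msun$ ($90\%$) in GWTC-4 \cite{Tong}. A GWTC-5
analysis with a different population model finds $54^{+14}_{-10}\,\msun$
\cite{Li}.

The second is the Hubble constant $\hat H$ inferred from spectral sirens, that
is, from the redshifting of features in the mass spectrum \cite{Farr,EH}. We
use only analyses without galaxy redshifts. The GWTC-5.0 result is
$\hat H=70.1^{+15.1}_{-13.3}$~km\,s$^{-1}$\,Mpc$^{-1}$ at $68\%$
(\cite{gwtc5cosmo}, as quoted in \cite{MacBride}). Its sample contains a few
neutron star events, so we also use three analyses of black holes alone
\cite{evolving,Leyde}.

The third is the low-mass peak, which holds about half of all mergers. In the
default GWTC-6.0 model it lies at $\bar m=10.00\pm0.24\,\msun$ and has Gaussian
width $\sigma_m=0.67^{+0.32}_{-0.21}\,\msun$ ($90\%$) \cite{gwtc6pop}.

\subsection{Methodology}
\label{s.method}

As in SSB, the black holes and their waveforms obey GR. The position of the
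edge then gives
\begin{equation}
\lambda=\big[M_{\rm g}(1)/M_{\rm obs}\big]^{2/3}.
\label{eq:position}
\end{equation}

The other two tests need a further assumption: \emph{binaries born with
coupling $\lambda$ follow the GR distribution with both masses multiplied by
$\lambda^{-3/2}$.} There are good reasons to expect this. The derivation of
Eq.~\eqref{eq:sets} did not use the pair instability, and it extends to three
dimensions (Appendix~\ref{app}). A power-law initial mass function and a
log-uniform distribution of separations keep their shapes under a dilation. The
residual also vanishes during the neutrino-cooled burning that fixes the
presupernova structure. However, we have quantified the residual only for the
edges of the gap, so for other features this remains an assumption.

\subsubsection{Drift with Redshift}

Suppose that the progenitors of binaries merging at redshift $z$ had coupling
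$\lambda(z)$. Let $\pi$ be the GR distribution of masses $m_0$ and spins. As in
spectral siren analyses, we take $\pi$ to be unknown but independent of $z$. A
constant factor in $\lambda$, or a scatter that is independent of $z$, can be
absorbed into $\pi$. We therefore set $\lambda(0)=1$.

The detectors measure the luminosity distance and the redshifted masses,
\begin{equation}
\big(d,\,m_{\rm det}\big)=\big(d_L(z),\ (1+z)\lambda(z)^{-3/2}m_0\big).
\label{eq:true}
\end{equation}
A spectral siren analysis in GR, with a trial distance relation $\hat d_L$,
instead assumes
\begin{equation}
\big(d,\,m_{\rm det}\big)=\big(\hat d_L(\hat z),\ (1+\hat z)m_0\big).
\label{eq:fit}
\end{equation}
For increasing distance relations, define $\hat z(z)$ and $\lambda(z)$ by
\begin{equation}
\hat d_L(\hat z)=d_L(z),\qquad
\lambda(z)=\left(\frac{1+z}{1+\hat z}\right)^{2/3}.
\label{eq:degeneracy}
\end{equation}
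Then Eqs.~\eqref{eq:true} and \eqref{eq:fit} agree for every $m_0$. Choose the
merger rates so that the expected number of mergers per unit observer time in
$\dd z$ equals that in the corresponding $\dd\hat z$. The two models now
predict the same Poisson intensity in distance, detector-frame masses and
spins. The single-event likelihoods and the detection probability depend only
on these variables and on the isotropic angles. The catalog likelihoods are
therefore identical, including selection effects.

It follows that, once $d_L$ is known from other data, a spectral siren
posterior for $\hat d_L$ is a posterior for $\lambda(z)$. The priors on the
drift and on the merger rate are those induced by this map. No new fit is
needed, and no predicted mass enters. Astrophysical evolution is expected to
move different features differently \cite{EH}. A change of $G$ moves them all
together, which is why the degeneracy is exact.

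For flat $\Lambda$CDM, $d_L=(c/H_0){\cal D}(z)$ with
\begin{equation}
{\cal D}(z)=(1+z)\int_0^z\frac{\dd x}{\sqrt{\Omega_m(1+x)^3+1-\Omega_m}} .
\end{equation}
Fitting $\hat H$ at fixed $\Omega_m$ selects the one-parameter family of drifts
given by
\begin{equation}
{\cal D}(\hat z)=(\hat H/H_0)\,{\cal D}(z).
\label{eq:family}
\end{equation}
At each $z>0$, $\lambda$ decreases with $\hat H$, so posterior quantiles
convert directly. To first order in $\ln(\hat H/H_0)$,
\begin{equation}
\ln\lambda(z)=-\frac23\,\frac{{\cal D}(z)}{(1+z){\cal D}'(z)}\ln\frac{\hat H}{H_0}.
\label{eq:linear}
\end{equation}
For $\Omega_m=0.31$ and $0.2\le z\le1$, the coefficient of $-\ln(\hat H/H_0)$
is $(0.57\pm0.03)\,z/(1+z)$. The family is thus close to a drift that is linear
in the scale factor.

\subsubsection{Scatter Between Hosts}

Now let $\lambda$ vary from host to host. Consider the binaries that make up
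one peak of the spectrum. Their primary masses are $m=y\,m_0$, with
$y=\lambda^{-3/2}$. We assume that $y$ and $m_0$ are independent, and let
$w=\sigma_m/\bar m$ be the observed fractional width. Then
\begin{equation}
1+w^2=\frac{\langle y^2\rangle}{\langle y\rangle^2}\,
\frac{\langle m_0^2\rangle}{\langle m_0\rangle^2}
\ge\frac{\langle y^2\rangle}{\langle y\rangle^2},
\end{equation}
so $\sigma_y\le w\langle y\rangle$ whatever the intrinsic shape of the peak.

Screened hosts turn this into an absolute bound. Suppose that at least a
fraction $F$ of the binaries formed with $\lambda=1$. Then $y-1$ is nonzero
with probability at most $1-F$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\langle y-1\rangle^2\le(1-F)\big(\sigma_y^2+\langle y-1\rangle^2\big).
\end{equation}
Rearranging, $|\langle y\rangle-1|\le k\sigma_y\le kw\langle y\rangle$, where
$k=\sqrt{(1-F)/F}$. Define the mean coupling
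$\bar\lambda=\langle\lambda^{-3/2}\rangle^{-2/3}$. Dividing by
$\langle y\rangle$ gives, for $kw<1$,
\begin{equation}
(1-kw)^{2/3}\le\bar\lambda\le(1+kw)^{2/3}.
\label{eq:scatter}
\end{equation}
This cannot be improved using $w$ and $F$ alone. Equality holds when the
intrinsic peak has zero width and the remaining fraction $1-F$ of binaries
share one value of $\lambda$.

\subsection{Constraints on $\Delta G$ From Current Data}

\emph{Position of the edge.} With the calibration $M_{\rm g}(1)=47\,\msun$ used
by SSB and the edge of Ref.~\cite{Tong}, Eq.~\eqref{eq:position} gives
\begin{equation}
\Delta G/\GN=0.045^{+0.068}_{-0.072}\quad(90\%).
\label{eq:res1}
\end{equation}
For a Gaussian posterior this is $4.3\%$ precision at $68\%$, compared with
$7\%$ in SSB.

Neither number includes the calibration error, and Eq.~\eqref{eq:position}
shows that this error dominates. The $15\%$ uncertainty in the $\cag$ rate
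alone contributes $\tfrac23\times0.7\times15\%=7\%$. Using $59\,\msun$ for the
GR edge moves the central value to $0.22$, or to $0.06$ with the edge of
Ref.~\cite{Li}. We therefore do not claim a robust bound below $7\%$ on an
offset shared by all hosts at all times. The next two results are free of this
calibration.

\emph{Drift.} We take $H_0=67.7$~km\,s$^{-1}$\,Mpc$^{-1}$ and $\Omega_m=0.31$
\cite{Planck}, whose errors are negligible here. Then ${\cal D}(0.5)=0.659$.
The lower limit, median and upper limit of the GWTC-5.0 interval are
$\hat H/H_0=0.839$, $1.035$ and $1.258$. Equation~\eqref{eq:family} maps them
to $\hat z=0.431$, $0.515$ and $0.605$, and Eq.~\eqref{eq:degeneracy} gives
\begin{equation}
\left.\frac{\Delta G}{G}\right|_{z=0.5}=-0.007\pm0.038\quad(68\%),
\label{eq:res2}
\end{equation}
relative to the progenitors of local mergers. The same posterior gives
$-0.004^{+0.020}_{-0.021}$ at $z=0.2$ and $-0.009^{+0.056}_{-0.054}$ at $z=1$.

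Table~\ref{t.drift} shows the dependence on the population model. The
half-width stays between $3.8\%$ and $5.3\%$, even when the mass spectrum is
modeled as a Gaussian process. All results are consistent with GR. Using
$H_0=73$~km\,s$^{-1}$\,Mpc$^{-1}$ would raise the central value in
Eq.~\eqref{eq:res2} by $0.014$.

\begin{table}[t]
\caption{Spectral siren results from GWTC-5, in km\,s$^{-1}$\,Mpc$^{-1}$, and
the implied drift at $z=0.5$. Intervals are $68\%$. The last three rows use
only black hole binaries.}
\label{t.drift}
\begin{ruledtabular}
\begin{tabular}{lcc}
Mass model&$\hat H$&$\Delta G/G$\\
\hline
GWTC-5.0 \cite{gwtc5cosmo,MacBride}&$70.1^{+15.1}_{-13.3}$&$-0.007^{+0.038}_{-0.038}$\\[2pt]
Non-evolving \cite{evolving}&$62.5^{+14.5}_{-13.0}$&$0.015^{+0.040}_{-0.039}$\\[2pt]
1D Gaussian process \cite{Leyde}&$66^{+17}_{-20}$&$0.005^{+0.062}_{-0.044}$\\[2pt]
2D Gaussian process \cite{Leyde}&$57^{+20}_{-15}$&$0.031^{+0.051}_{-0.055}$\\
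\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Scatter.} The bounds $\sigma_m<0.99\,\msun$ and $\bar m>9.76\,\msun$ each
hold with $95\%$ probability. Hence $w<0.1014$ with probability at least
$90\%$. To first order, the rms variation of $G$ among the hosts is below
$\tfrac23w=6.8\%$. Equation~\eqref{eq:scatter} gives
\begin{equation}
\begin{aligned}
-0.069&<\bar\lambda-1<0.067&&(F\ge0.5),\\
-0.023&<\bar\lambda-1<0.023&&(F\ge0.9).
\end{aligned}
\label{eq:res3}
\end{equation}
These limits apply to the binaries in the fitted peak. A subpopulation shifted
far enough to be assigned to the continuum would escape them.

\subsection{Comparison with Existing Bounds}

Equation~\eqref{eq:res1} constrains the same quantity as SSB, with the same
calibration. Equations~\eqref{eq:res2} and \eqref{eq:res3} constrain the two
cases that SSB left open. The drift is measured about twice as precisely as the
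offset in SSB. For a mostly screened population, the upper limit on the mean is
$0.067$ at $90\%$, whereas the $68\%$ interval of SSB reaches $0.14$.

Comparisons of Cepheid and red giant distances give $\Delta G/\GN<0.05$ in
nearby unscreened galaxies \cite{DJS,DS}. Equation~\eqref{eq:res2} reaches
similar precision at a luminosity distance of $3$~Gpc. If mergers follow star
formation promptly, it corresponds to a mean rate
$\dot G/G=(1\pm7)\times10^{-12}\,{\rm yr}^{-1}$ over the last $5.2$~Gyr. Long
delays would weaken this rate, but not Eq.~\eqref{eq:res2}, which labels
progenitors by merger redshift. Lunar laser ranging is about a hundred times
more precise \cite{LLR}, but it probes only the solar system, which is screened
in the theories of interest.

\subsection{Improvements with Future Data Sets}

By Eq.~\eqref{eq:linear}, the error on $\Delta G/G$ at $z=0.5$ is
$0.19\,\sigma(\ln\hat H)$. Every improved spectral siren posterior, including
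those from GWTC-6 \cite{gwtc6cosmo}, converts in the same way. A $2\%$
measurement of $\hat H$ would test $G$ to $0.4\%$. Conversely, a drift of only
$1.5\%$ by $z=0.5$ would bias $\hat H$ by $8\%$, the size of the Hubble
tension.

\section{Discussion and Conclusions}
\label{s.concs}

\subsection{Environmental Screening and Astrophysical Evolution}

Our results apply when Eq.~\eqref{eq:lambda} holds throughout the star, as it
does for dark matter--baryon screening \cite{SDJ}. Thin-shell mechanisms need
more care. For a hydrostatic helium star whose density peaks at the center, the
gravitational acceleration $g$ satisfies
\begin{equation}
\int_0^Rg\,\dd r=\int_0^{P_c}\frac{\dd P}{\rho}\ge\frac{P_c}{\rho_c}
\ge\frac{3k_BT_c}{4m_u}.
\end{equation}
The right side is $1.4\times10^{-5}c^2$ at $T_c=2\times10^8$~K, for any $G$.
This is far deeper than the potential of order $10^{-8}c^2$ quoted by SSB. A
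chameleon with self-screening parameter $\chi_0\ll10^{-5}$ therefore leaves the
core screened \cite{Davis}, and our bounds should not be applied to it.

The two calibration-free tests also assume that astrophysics does not cancel
the signal. A common drift of all mass features with metallicity would be
degenerate with $\lambda(z)$. A correlation between metallicity and screening
would violate the independence used for Eq.~\eqref{eq:scatter}.

\subsection{Impact of Modified Gravity on the Waveform}

A waveform measures the product of mass and gravitational coupling. If $G$
varies in time for black holes as well as for stars, the inferred masses of
promptly merging binaries scale as $\lambda\cdot\lambda^{-3/2}=\lambda^{-1/2}$.
The inferred distance is also multiplied by $\lambda^{1/2}$ \cite{Belgacem}.
The argument of section~\ref{s.method} goes through, with
Eq.~\eqref{eq:degeneracy} replaced by
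\begin{equation}
(1+\hat z)\,\hat d_L(\hat z)=(1+z)\,d_L(z),\quad
\lambda=\left(\frac{1+z}{1+\hat z}\right)^{2}.
\end{equation}
On the same background, the GWTC-5.0 interval gives
$\ln\lambda(0.5)=-0.015\pm0.09$. The mean rate is then
$\dot G/G=(0.3\pm1.7)\times10^{-11}\,{\rm yr}^{-1}$.

The tightest gravitational wave interval known to us is
$[-2.75,\,0.53]\times10^{-9}\,{\rm yr}^{-1}$, from GW170817 \cite{Zhu}. Ours is
narrower by well over an order of magnitude. Unlike that result, it assumes
prompt mergers and a stationary intrinsic mass spectrum.

\subsection{Conclusions}

Changing $G$ in the equations of stellar evolution is exactly equivalent to
dilating masses by $G^{-3/2}$ and rescaling all reaction rates and opacities by
a common factor. This fixes the response of both edges of the mass gap, for any
coupling and any microphysics, in terms of stars in standard gravity. The
residual is small, and the pure power law matches the existing simulations to
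within their quoted precision.

The law also shows where the constraining power lies. The absolute position of
the gap is limited by nuclear physics. Comparisons between black holes do not
share this limit. Under the assumptions stated above, they already constrain
the drift of $G$ to $3.8\%$ at $z=0.5$ and its scatter between hosts to
$6.8\%$.

\appendix
\section{Convection, Winds and Multidimensional Flows}
\label{app}

\emph{Convection.} Under Eq.~\eqref{eq:map}, $g=Gm/r^2=g'/\mu$. The pressure
scale height $H_P=P/\rho g$ and the mixing length
$\ell=\alpha_{\rm MLT}H_P$ therefore gain a factor $\mu$. The mixing length
equations are \cite{KWW}
\begin{align}
v_{\rm c}^2&=g\,\delta\,(\nabla-\nabla_e)\frac{\ell^2}{8H_P},\\
\frac{L_{\rm c}}{4\pi r^2}&=\rho c_PTv_{\rm c}(\nabla-\nabla_e)\frac{\ell}{2H_P},\\
\frac{\nabla_e-\nabla_{\rm ad}}{\nabla-\nabla_e}
&=\frac{6a_{\rm r}cT^3}{\kappa\ell\,\rho^2c_Pv_{\rm c}},
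\end{align}
where $\delta$, $c_P$ and $\nabla_{\rm ad}$ are thermodynamic functions, and
$\nabla$ and $\nabla_e$ are logarithmic gradients. The combinations $gH_P$,
$\ell/H_P$ and $\kappa\ell=\kappa'\ell'$ are invariant. Hence $v_{\rm c}$ and
the convective flux are invariant, $L_{\rm c}=\mu^2L_{\rm c}'$, and
$D=v_{\rm c}\ell/3=\mu D'$. Other numerical coefficients in these equations
would not change this.

Overshooting multiplies $D$ by a function of the invariant $\Delta r/H_P$. The
semiconvective coefficient is an invariant divided by $\kappa$, so it also
gains a factor $\mu$. Time-dependent convection relaxes $v_{\rm c}$ on the time
$\ell/v_{\rm c}$, which scales like $t$.

\emph{Winds.} The map requires $\dot M=\mu^2\dot M'$. Any law $\dot M=L\,W$
obeys this if $W$ depends only on the composition, the effective temperature,
$v_{\rm esc}$ and the Eddington ratio $\kappa L/4\pi GMc$, since all of these
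are invariant. An empirical law $\dot M=AL^\beta$ maps to the same law with
$A'=\mu^{2\beta-2}A$. In that case this rescaling must be included in the
definition of ${\cal M}_{\rm g}(\mu)$.

\emph{Three dimensions.} The equations of ideal reactive hydrodynamics have the
form
\begin{equation}
\partial_tU+\nabla\!\cdot\!{\bf F}(U)+{\bf b}(U)\!\cdot\!\nabla\Phi=S(U),
\end{equation}
with $\nabla^2\Phi=4\pi G\rho$. Set $({\bf x},t)=\mu({\bf x}',t')$ and leave
$U$ and $\Phi$ unchanged. Each term on the left has one derivative and gains
$\mu^{-1}$, so $S'=\mu S$. Poisson's equation acquires the coupling
$\mu^2G=\GN$. The transport equations for photons and neutrinos also equate
first derivatives to local collision terms, which are likewise multiplied by
$\mu$. Masses scale as $\mu^3$. The symmetry therefore covers rotation,
resolved convection and mass transfer between stars.

\begin{thebibliography}{99}
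\bibitem{gwtc5pop} LIGO, Virgo and KAGRA Collaborations, ``GWTC-5.0: Population
Properties of Merging Compact Binaries,'' arXiv:2605.27226.
\bibitem{gwtc6pop} LIGO, Virgo and KAGRA Collaborations, ``GWTC-6.0: Population
Properties of Merging Compact Binaries,'' arXiv:2612.23189, Table 3.
\bibitem{Hui} L.~Hui and A.~Nicolis, Phys. Rev. Lett. \textbf{110}, 241104 (2013).
\bibitem{Barkat} Z.~Barkat, G.~Rakavy and N.~Sack, Phys. Rev. Lett.
\textbf{18}, 379 (1967).
\bibitem{Woosley} S.~E.~Woosley, Astrophys. J. \textbf{836}, 244 (2017).
\bibitem{SSB} M.~C.~Straight, J.~Sakstein and E.~J.~Baxter, ``Modified Gravity
and the Black Hole Mass Gap,'' arXiv:2009.10716.
\bibitem{BSM} J.~Sakstein, D.~Croon, S.~D.~McDermott, M.~C.~Straight and
E.~J.~Baxter, Phys. Rev. Lett. \textbf{125}, 261105 (2020).
\bibitem{Mehta} A.~K.~Mehta \emph{et al.}, Astrophys. J. \textbf{924}, 39 (2022).
\bibitem{Chandra} S.~Chandrasekhar, \emph{An Introduction to the Study of
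Stellar Structure} (University of Chicago Press, 1939).
\bibitem{Teller} E.~Teller, Phys. Rev. \textbf{73}, 801 (1948).
\bibitem{Adams} F.~C.~Adams, JCAP \textbf{08}, 010 (2008).
\bibitem{Davis} A.-C.~Davis, E.~A.~Lim, J.~Sakstein and D.~J.~Shaw, Phys. Rev.
D \textbf{85}, 123006 (2012).
\bibitem{Thorsett} S.~E.~Thorsett, Phys. Rev. Lett. \textbf{77}, 1432 (1996).
\bibitem{Vijay} A.~Vijaykumar, S.~J.~Kapadia and P.~Ajith, Phys. Rev. Lett.
\textbf{126}, 141104 (2021).
\bibitem{Zhu} J.~Zhu \emph{et al.}, arXiv:2603.25413.
\bibitem{Zahn} O.~Zahn and M.~Zaldarriaga, Phys. Rev. D \textbf{67}, 063002 (2003).
\bibitem{CGK} F.-Y.~Cyr-Racine, F.~Ge and L.~Knox, Phys. Rev. Lett.
\textbf{128}, 201301 (2022).
\bibitem{Mukherjee} S.~Mukherjee, Mon. Not. R. Astron. Soc. \textbf{515}, 5495 (2022).
\bibitem{EH} J.~M.~Ezquiaga and D.~E.~Holz, Phys. Rev. Lett. \textbf{129},
061102 (2022).
\bibitem{deBoer} R.~J.~deBoer \emph{et al.}, Rev. Mod. Phys. \textbf{89}, 035007 (2017).
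\bibitem{Farmer20} R.~Farmer, M.~Renzo, S.~E.~de~Mink, M.~Fishbach and
S.~Justham, Astrophys. J. Lett. \textbf{902}, L36 (2020).
\bibitem{SC26} J.~Sakstein and D.~Croon, arXiv:2606.31757.
\bibitem{Farmer19} R.~Farmer, M.~Renzo, S.~E.~de~Mink, P.~Marchant and
S.~Justham, Astrophys. J. \textbf{887}, 53 (2019).
\bibitem{KWW} R.~Kippenhahn, A.~Weigert and A.~Weiss, \emph{Stellar Structure
and Evolution}, 2nd ed. (Springer, 2012).
\bibitem{Paxton} B.~Paxton \emph{et al.}, Astrophys. J. Suppl. \textbf{234}, 34 (2018).
\bibitem{Tong} H.~Tong \emph{et al.}, arXiv:2509.04151.
\bibitem{Li} Y.-J.~Li, Y.-Z.~Wang, S.-P.~Tang and Y.-Z.~Fan, arXiv:2607.01121.
\bibitem{Farr} W.~M.~Farr, M.~Fishbach, J.~Ye and D.~E.~Holz, Astrophys. J.
Lett. \textbf{883}, L42 (2019).
\bibitem{gwtc5cosmo} LIGO, Virgo and KAGRA Collaborations, arXiv:2605.27227.
\bibitem{MacBride} S.~P.~MacBride \emph{et al.}, arXiv:2610.25909.
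\bibitem{evolving} ``Spectral Siren Cosmology with a Redshift Evolving Black
Hole Mass Distribution,'' arXiv:2612.49192.
\bibitem{Leyde} K.~Leyde and E.~Colangeli, arXiv:2608.18281.
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{DJS} H.~Desmond, B.~Jain and J.~Sakstein, Phys. Rev. D \textbf{100},
043537 (2019).
\bibitem{DS} H.~Desmond and J.~Sakstein, Phys. Rev. D \textbf{102}, 023007 (2020).
\bibitem{LLR} F.~Hofmann and J.~M\"uller, Class. Quantum Grav. \textbf{35},
035015 (2018).
\bibitem{gwtc6cosmo} LIGO, Virgo and KAGRA Collaborations, arXiv:2612.23218.
\bibitem{SDJ} J.~Sakstein, H.~Desmond and B.~Jain, Phys. Rev. D \textbf{100},
104035 (2019).
\bibitem{Belgacem} E.~Belgacem, Y.~Dirian, S.~Foffa and M.~Maggiore, Phys. Rev.
D \textbf{98}, 023510 (2018).
\end{thebibliography}

\end{document}
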